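\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathsf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\argmax}{\mathop{\mathrm{argmax}}}

\title{A short proof of the uniform law of iterated logarithm\\
for Markov order estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of van Handel's theorem that the likelihood ratio
statistic of a Markov chain obeys a law of iterated logarithm uniformly in the
order. The proof rounds the empirical transition probabilities to a
floating-point grid and applies the maximal inequality to one supermartingale.
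It needs neither large-scale typicality nor a bound on the order, and it gives
the theorem with any constant greater than one. It follows that a $\log\log n$
penalty yields a strongly consistent order estimator even without a cutoff.
\end{abstract}

\section{Introduction}

Let $(X_k)_{k\ge1}$ be a Markov chain on a finite alphabet $\A$, and suppose
that its order $r^\star$, the number of past symbols on which each transition
depends, is unknown. Write $\ell_n(r)$ for the largest log-likelihood that a
chain of order at most $r$ can assign to the first $n$ observations. Since
$\ell_n(r)$ increases with $r$, one estimates the order by
\[
  \hat r_n=\argmax_{0\le r<\kappa(n)}\{\ell_n(r)-\pen(n,r)\}
\]
for some penalty $\pen$ and cutoff $\kappa$. This estimator is \emph{strongly
consistent} if $\hat r_n\to r^\star$ almost surely. To keep it from
overshooting, the penalty must outweigh the likelihood ratio statistic
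$\ell_n(r)-\ell_n(r^\star)$ for all competing orders $r>r^\star$ at once.

When a bound on $r^\star$ is known, Finesso \cite{Fin90} obtained strong
consistency with $\pen(n,r)=C|\A|^r\log\log n$, and the law of iterated
logarithm rules out slower growth in $n$. Without any cutoff, Csisz\'ar and
Shields \cite{CS00} proved consistency of the BIC penalty, and Csisz\'ar
\cite{Cs02} that of $c|\A|^r\log n$ for every $c>0$.

Van Handel \cite{vH11} then showed that Finesso's rate survives a growing
cutoff. His main result (Theorem 2.3; we use the numbering of the arXiv
version) concerns a stationary irreducible chain and an increasing function
$\kappa(n)\le n/4$. It assumes \emph{large-scale typicality}: for some
$\eta<1$, eventually almost surely, every possible word of length less than
$\kappa(2n)$ has an empirical frequency within a factor $1\pm\eta$ of its
probability. The conclusion is that
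\begin{equation}\label{eq:vh}
  \sup_{r^\star<r<\kappa(n)}\frac{\ell_n(r)-\ell_n(r^\star)}{|\A|^r}
  \le C_0\log\log n\qquad\text{eventually a.s.},
\end{equation}
where $C_0$ depends only on $\eta$. This gives consistency of the $\log\log n$
penalty for cutoffs up to a chain-dependent multiple of $\log n$. Whether the
cutoff can be removed was left open \cite[Remark 2.7]{vH11}. For nested
i.i.d.\ models, cutoff-free results were later obtained by Gassiat and van
Handel \cite{GvH13}.

\subsection{Results of this paper}

Our aim is to prove \eqref{eq:vh} by a short argument. The only outside facts
it uses are Pinsker's inequality and the maximal inequality for nonnegative
supermartingales.

The argument also proves more. The typicality assumption can be dropped, the
supremum can be taken over all $r>r^\star$, and $C_0$ can be any number greater
than one, whereas the proof in \cite{vH11} gives a value of order $10^6$. In
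particular, the $\log\log n$ penalty is strongly consistent with
$\kappa(n)=\infty$. To our knowledge this had remained open.

\subsection{Comparison with earlier approaches}

The proof in \cite{vH11} treats the whole transition matrix as one parameter
and controls the likelihood by peeling, bracketing entropy and a chaining
inequality for martingales. The relevant distance between matrices is weighted
by the random number of visits to each context (word of length $r$). Typicality
is needed to compare this distance with a deterministic one.

We start from the observation that \eqref{eq:vh} allows $\log\log n$ for
\emph{each} of the $|\A|^r$ contexts. This is the cost of naming one of
$\log_2 n$ dyadic scales, so every context can be given its own scale. It then
no longer matters how the visits are distributed among the contexts. Moreover,
an error proportional to the statistic itself can be absorbed, so a single
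rounding step takes the place of chaining.

The probabilistic method is classical. Mixing likelihood ratios over a
geometric range of scales and applying Ville's inequality \cite{Vil39} goes
back to Darling and Robbins \cite{DR67,Rob70}, and paying for a rounded
estimator by its description length is the idea of two-part coding
\cite{BRY98}. The closest earlier argument is that of Kaufmann and Koolen
\cite{KK21}. They multiply mixture martingales over the arms of a bandit, and
so bound a sum of empirical divergences at an iterated logarithmic cost per
arm. Their arms are one-parameter exponential families; with contexts as arms,
this essentially covers the binary alphabet. Pathwise comparisons between a
Robbins mixture and the maximal likelihood are developed in one dimension in
\cite{AR26}. For finite alphabets, related bounds are known for a single
i.i.d.\ sample \cite{MR23}, for a single context \cite{GL11}, and for sums over
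states at a cost of $\log n$ per parameter \cite{AGP21}. What we add is the
application to all orders at once, together with a rounding bound on the
simplex whose leading cost depends on neither the alphabet nor the chain. No
result of these papers is used in the proof.

\subsection{Organization of the paper}

Section \ref{sec:main} states the theorem and deduces consistency. Section
\ref{sec:reduction} derives the theorem from a deterministic rounding bound,
which is proved in Section \ref{sec:rounding}.

\section{Main results}\label{sec:main}

We assume $|\A|\ge2$, since otherwise there is nothing to prove. Logarithms are
natural unless a base is shown, and $X_{i:j}=(X_i,\dots,X_j)$. For probability
vectors $\mu,q$ on $\A$, the relative entropy is
$D(\mu\|q)=\sum_b\mu(b)\log(\mu(b)/q(b))\in[0,\infty]$.

Let $\Theta^r$ be the set of laws $\PP$ on $\A^{\mathbb N}$ for which there are
probability vectors $(q_a)_{a\in\A^r}$ such that, for every $i>r$, the
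conditional law of $X_i$ given $X_{1:i-1}$ is $q_a$ with $a=X_{i-r:i-1}$. The
law of $X_{1:r}$ is arbitrary, and $\A^0$ consists of the empty word. Writing
$\PP(X_{1:n})$ for the probability that $\PP$ assigns to the observed string,
we have
\[
  \ell_n(r)=\sup_{\PP\in\Theta^r}\log\PP(X_{1:n}).
\]
The observations are drawn from a fixed law $\PP^\star$, whose order $r^\star$
is the least $r$ with $\PP^\star\in\Theta^r$. The following theorem requires
neither stationarity nor irreducibility, and it contains \eqref{eq:vh} for
every $\kappa$ and $\eta$.

\begin{thm}\label{thm:main}
For every $C_0>1$, we have $\PP^\star$-a.s.
\[
  \sup_{r>r^\star}\frac{\ell_n(r)-\ell_n(r^\star)}{|\A|^r}\le C_0\log\log n
  \qquad\text{for all sufficiently large }n.
\]
\end{thm}

Before turning to the proof, we record the consequence for order estimation.
It is deduced in the same way as \cite[Corollary 2.4]{vH11}.

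\begin{cor}\label{cor:consist}
Let $\PP^\star$ be stationary and irreducible, and let
$\pen(n,r)=|\A|^rf(n)\log\log n$, where
\[
  \liminf_{n\to\infty}f(n)>\frac{|\A|}{|\A|-1},\qquad
  \lim_{n\to\infty}\frac{f(n)\log\log n}{n}=0 .
\]
Then $\hat r_n\to r^\star$ $\PP^\star$-a.s.\ for every cutoff
$\kappa(n)\to\infty$, including $\kappa(n)\equiv\infty$.
\end{cor}

\begin{proof}
Choose $C_0$ with $1<C_0<(1-1/|\A|)\liminf_n f(n)$. For large $n$ and all
$r>r^\star$,
\[
  \pen(n,r)-\pen(n,r^\star)\ge(1-1/|\A|)\,\pen(n,r)>C_0|\A|^r\log\log n .
\]
By Theorem \ref{thm:main}, the criterion is therefore eventually larger at
$r^\star$ than at every $r>r^\star$.

For each of the finitely many $r<r^\star$, it is a standard consequence of the
ergodic theorem that $\limsup_n n^{-1}\{\ell_n(r)-\ell_n(r^\star)\}<0$ a.s.\
\cite[Proposition A.1]{CS00}. Since $\pen(n,r^\star)=o(n)$, these orders are
eventually excluded as well.
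\end{proof}

\begin{rem}
Two features of \cite{vH11} are not reproduced here. Its method avoids the
explicit maximum likelihood estimator, with a view to other models, while ours
uses it. Its auxiliary Proposition 3.1, which holds on the typicality event,
has a threshold of order $|\A|^r$ with no factor $\log\log n$, and in that
respect is finer than our bound \eqref{eq:final} below. Neither feature is
needed for \eqref{eq:vh}.
\end{rem}

\section{Reduction to a rounding bound}\label{sec:reduction}

For probability vectors $p,u$ on $\A$ and an integer $j\ge0$, define the
probability vector
\[
  p^{u,j}=p+2^{-j}(u-p).
\]
We think of $u$ as a mantissa and of $j$ as an exponent. The next proposition
says that a fixed finite set of mantissas achieves any prescribed relative
accuracy.

\begin{prop}\label{prop:round}
Given $0<\varepsilon<1$ and $0<\lambda\le1$, there is a finite set $U$ of
probability vectors on $\A$ with the following property. Let $p$ be a
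probability vector whose nonzero entries are at least $\lambda$, let $\mu$ be a
probability vector that vanishes wherever $p$ does, and let $n\ge1$. Then there
are $u\in U$ and an integer $0\le j\le\log_2n$ such that
\[
  D(\mu\|p^{u,j})\le\varepsilon D(\mu\|p)+\frac1n .
\]
\end{prop}

Thus, whatever the size of the alphabet, the number of candidates grows only
like $\log n$. We first show how this yields the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix transition vectors for $\PP^\star$, indexed by $\A^{r^\star}$. For
$a\in\A^r$ with $r\ge r^\star$, let $p_a$ be the vector indexed by the last
$r^\star$ symbols of $a$. Let $\lambda$ be the smallest nonzero number among
these transition probabilities and the probabilities of the initial words
$X_{1:r^\star}$. Choose $0<\varepsilon<1$ with
$(1+\varepsilon)/(1-\varepsilon)<C_0$, and take $U$ from Proposition
\ref{prop:round}. We work on the almost sure event that
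$\PP^\star(X_{1:n})>0$ for all $n$.

\medskip\noindent\textbf{The likelihood ratio.}
Let $r\ge r^\star$. For a family $q=(q_a)_{a\in\A^r}$ of probability vectors,
put
\[
  L_n(q)=\prod_{i=r+1}^n
  \frac{q_{X_{i-r:i-1}}(X_i)}{p_{X_{i-r:i-1}}(X_i)},
\]
an empty product being $1$. Let $N_a$ count the times $r<i\le n$ at which
$X_{i-r:i-1}=a$, and let $\mu_a$ be the empirical distribution of $X_i$ over
these times ($\mu_a=p_a$ if there are none). Then $\sum_aN_a\le n$, and $\mu_a$
vanishes wherever $p_a$ does. Grouping the factors by context gives
\begin{equation}\label{eq:identity}
  \log L_n(q)=T_{n,r}-\sum_{a\in\A^r}N_aD(\mu_a\|q_a),
  \qquad T_{n,r}:=\sum_{a\in\A^r}N_aD(\mu_a\|p_a).
\end{equation}
In particular $\log L_n(q)\le T_{n,r}$ for every $q$. The first $\min(r,n)$
observations have probability at most $1$ under any law, and at least
$\lambda^{r+1}$ under $\PP^\star$. As $\PP^\star\in\Theta^{r^\star}$, it
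follows that
\begin{equation}\label{eq:toT}
  \ell_n(r)-\ell_n(r^\star)\le\ell_n(r)-\log\PP^\star(X_{1:n})
  \le T_{n,r}+(r+1)\log(1/\lambda).
\end{equation}

\medskip\noindent\textbf{One supermartingale.}
Give each pair $(u,j)\in U\times\{0,1,2,\dots\}$ the weight
$c\,(j+1)^{-1-\varepsilon}$, with $c$ chosen so that the weights sum to one.
Call a \emph{code} a choice $\theta$ of an order $r\ge r^\star$ and of one pair
$(u_a,j_a)$ for each $a\in\A^r$. To it we attach a family of probability
vectors and a weight,
\[
  q^\theta=(p_a^{u_a,j_a})_{a\in\A^r},\qquad
  w(\theta)=2^{-r-1}\prod_{a\in\A^r}c\,(j_a+1)^{-1-\varepsilon}.
\]
There are countably many codes, and $\sum_\theta w(\theta)\le1$.

Under $\PP^\star$, the conditional expectation of each factor of $L_n(q)$ given
the past has the form $\sum_{b:\,p_a(b)>0}q_a(b)\le1$. Hence
\[
  M_n=\sum_\theta w(\theta)L_n(q^\theta)
\]
is a nonnegative supermartingale with $M_0\le1$. Ville's maximal inequality
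gives $\PP^\star[\sup_nM_n\ge t]\le1/t$ for $t>0$, so
$Z:=\log\sup_nM_n$ is a.s.\ finite. Each term of $M_n$ is at most $e^Z$, that
is,
\begin{equation}\label{eq:ville}
  \log L_n(q^\theta)\le Z+\log(1/w(\theta))
  \qquad\text{for all }n\text{ and all }\theta .
\end{equation}
Since this holds for all codes simultaneously, we may choose $\theta$ after
seeing the data.

\medskip\noindent\textbf{Choice of the code.}
Fix $n\ge1$ and $r\ge r^\star$. Apply Proposition \ref{prop:round} to $p_a$ and
$\mu_a$ for each $a\in\A^r$. The resulting code $\theta$ has all
$j_a\le\log_2n$, and by \eqref{eq:identity} and $\sum_aN_a\le n$ it satisfies
\[
  \log L_n(q^\theta)\ge(1-\varepsilon)T_{n,r}-1 .
\]
Comparing with \eqref{eq:ville}, we obtain
\[
  (1-\varepsilon)T_{n,r}\le Z+1+(r+1)\log2
  +|\A|^r\{(1+\varepsilon)\log(1+\log_2n)+\log(1/c)\}.
\]
Combine this with \eqref{eq:toT} and use $r+1\le|\A|^r$. With
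$C=1+\log(2/(c\lambda))$, we find that almost surely, for all $n\ge1$ and all
$r\ge r^\star$,
\begin{equation}\label{eq:final}
  (1-\varepsilon)\,\frac{\ell_n(r)-\ell_n(r^\star)}{|\A|^r}
  \le(1+\varepsilon)\log(1+\log_2n)+C+\max(Z,0).
\end{equation}
The right side does not depend on $r$, and it equals
$(1+\varepsilon)\log\log n+O(1)$ as $n\to\infty$. Since
$(1+\varepsilon)/(1-\varepsilon)<C_0$, the theorem follows.
\end{proof}

\begin{rem}
The bound \eqref{eq:final} is nonasymptotic: $C$ depends only on $\varepsilon$,
$\lambda$ and $|\A|$, and $\PP^\star[Z\ge z]\le e^{-z}$ for all $z$.
\end{rem}

\section{Proof of Proposition \ref{prop:round}}\label{sec:rounding}

Fix an integer $m\ge4|\A|^3/(\varepsilon\lambda^2)$, and let $U$ be the set of
probability vectors whose entries are multiples of $1/m$. Let $p,\mu,n$ be as
in the proposition, and let $S$ be the support of $p$. We magnify $\mu-p$ as
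far as the simplex allows and then round the result to $U$.

\subsection{The exponent}

Let $j$ be the largest integer in $[0,\log_2n]$ for which
\[
  v=p+2^j(\mu-p)
\]
has nonnegative entries; the value $j=0$ always qualifies. Then $v$ is a
probability vector vanishing off $S$. With $t=2^{-j}$, we claim that
\begin{equation}\label{eq:scale}
  (\lambda t/2)^2\le D(\mu\|p)+\frac1n .
\end{equation}
If $2^{j+1}>n$, this holds because $t/2<1/n$. Otherwise, by maximality of $j$,
some $b\in S$ has $p(b)+2^{j+1}(\mu(b)-p(b))<0$, so that
$p(b)-\mu(b)>\lambda t/2$. Now \eqref{eq:scale} follows from Pinsker's
inequality $D(\mu\|p)\ge2\max_b|\mu(b)-p(b)|^2$.

\subsection{The mantissa}

Pick $b_0\in S$ with $v(b_0)\ge1/|\A|$. Set $u(b)=(\lfloor mv(b)\rfloor+1)/m$
for $b\in S\setminus\{b_0\}$, set $u=0$ off $S$, and choose $u(b_0)$ so that
the entries sum to one. Passing from $v$ to $u$ raises each entry in
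$S\setminus\{b_0\}$ by at most $1/m$, and so lowers the entry at $b_0$ by at
most $(|\A|-1)/m$. As $m\ge|\A|^2$, this leaves $u(b_0)\ge1/m$. Thus $u\in U$,
and
\begin{equation}\label{eq:mantissa}
  u(b)\ge\frac1m,\qquad|u(b)-v(b)|\le\frac{|\A|}m
  \qquad\text{for all }b\in S.
\end{equation}

\subsection{End of the proof}

The vector $q=p^{u,j}=(1-t)p+tu$ vanishes off $S$. On $S$ it is at least $1/m$,
by \eqref{eq:mantissa} and $\lambda\ge1/m$. Moreover $\mu-q=t(v-u)$. Using
$\log x\le x-1$ and then \eqref{eq:mantissa}, we get
\[
  D(\mu\|q)\le\sum_{b\in S}\frac{\mu(b)^2}{q(b)}-1
  =\sum_{b\in S}\frac{(\mu(b)-q(b))^2}{q(b)}
  \le\frac{|\A|^3t^2}{m}\le\varepsilon\,(\lambda t/2)^2 .
\]
By \eqref{eq:scale}, this is at most $\varepsilon D(\mu\|p)+1/n$. \qed

\end{document}
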